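\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sm}{\mathrm{smooth}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\maxSpec}{maxSpec}

\begin{document}

\title[Poisson orders on PI Sklyanin algebras from a trace identity]
{Poisson orders on PI 3-dimensional Sklyanin algebras from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walton, Wang and Yakimov proved that a 3-dimensional Sklyanin algebra $S$ which is module-finite over its center $Z$ is an equivariant Poisson $Z$-order, and that the bracket on $Z$ is the Jacobian bracket of the defining equation of $Z$. We give a short proof that uses no deformation of $S$. Writing the commutator of two central elements in terms of the defining relations yields a derivation of $S$, and one trace identity computes its action on $Z$. This extends all Jacobian derivations of $Z$ to $S$, and not only the Hamiltonian ones. Their description of the Azumaya locus and of the central quotients of $S$ then follows directly, over any algebraically closed field of characteristic $0$.
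\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic $0$. Let $A$ be an affine algebra that is module-finite over its center. Brown and Gordon \cite{BGr} call $A$ a \emph{Poisson order} if the center has a Poisson bracket whose Hamiltonian derivations extend to $A$. The usual source of such extensions is a one-parameter deformation of $A$, as for quantum groups at roots of unity \cite{DKP}. Our aim is to show that for 3-dimensional Sklyanin algebras they can be read off from the defining relations.

A 3-dimensional Sklyanin algebra $S$ is attached to an elliptic curve with a translation $\sigma$. It is module-finite over its center $Z$ exactly when $n:=|\sigma|$ is finite \cite{ATV2}, and we assume this from now on. By \cite{AST,ST},
\[
Z=\kk[z_1,z_2,z_3,g]/(F),\qquad \deg z_i=n,\quad \deg g=3,\quad \deg F=3n.
\]
The Heisenberg group $H_3$ of order $27$ acts on $S$, and $\kk^\times$ acts through the grading. For $u,v,w\in Z$ put
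\[
J(u,v,w):=\det\frac{\partial(u,v,w,F)}{\partial(g,z_1,z_2,z_3)}\in Z .
\]
This does not depend on the polynomials chosen to represent $u,v,w$.

Parts (1) and (2) of the following statement contain the main theorem of Walton, Wang and Yakimov \cite[Theorem 1.1]{WWY}. That theorem is stated for a particular choice of the $z_i$ and for a subgroup $\Sigma\cong\mathbb Z_3\times\kk^\times$ of $H_3\times\kk^\times$.

\begin{theorem}\label{t1}
Let $S$ be a 3-dimensional Sklyanin algebra with $n<\infty$.
\begin{enumerate}
\item $S$ is an $(H_3\times\kk^\times)$-equivariant Poisson $Z$-order with a nonzero bracket on $Z$.
\item For this bracket $g$ is Poisson central, and
\[
\{z_1,z_2\}=\partial_{z_3}F,\qquad \{z_2,z_3\}=\partial_{z_1}F,\qquad \{z_3,z_1\}=\partial_{z_2}F .
\]
\item For all $u,v\in Z$, the derivation $J(u,v,-)$ of $Z$ extends to a derivation of $S$.
\end{enumerate}
\end{theorem}

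Part (3) also shortens the proof of the representation-theoretic theorem \cite[Theorem 1.3]{WWY}. We state that theorem under its original hypothesis: $z_1,z_2,z_3$ are the generators that Smith and Tate attach to a good basis of $S_1$, they are permuted cyclically by an element $\tau\in H_3$, and $\Sigma:=\langle\tau\rangle\times\kk^\times$. Set
\[
Y:=\maxSpec Z\subset\mathbb A^4,\qquad Y_\gamma:=Y\cap\{g=\gamma\}\quad(\gamma\in\kk),
\]
and let $\mm_y\subset Z$ be the ideal of $y\in Y$. The singular locus $Y^\sing$ is the origin if $3\nmid n$, and a union of three curves $C_1,C_2,C_3$ if $3\mid n$ (Lemma \ref{lsing}).

\begin{theorem}\label{t2}
In this setting the following hold.
\begin{enumerate}
\item The Azumaya locus of $S$ is $Y^\sm$.
\item Each $Y_\gamma$ is a Poisson subvariety of $Y$. Its symplectic points form the set $(Y_\gamma)^\sing=Y_\gamma\cap Y^\sing$. This set is $\{0\}$ for $\gamma=0$. For $\gamma\neq0$ it is empty if $3\nmid n$ and has three points if $3\mid n$. Its complement in $Y_\gamma$ is a symplectic core of $Y$.
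\item The $\Sigma$-orbits of symplectic cores are the smooth locally closed sets
\[
\text{\rm(a) } Y\setminus(Y_0\cup Y^\sing),\quad
\text{\rm(b) } Y^\sing\setminus\{0\},\quad
\text{\rm(c) } Y_0\setminus\{0\},\quad
\text{\rm(d) } \{0\},
\]
where {\rm(b)} is present only if $3\mid n$.
\item The isomorphism class of $S/\mm_yS$ is constant on each of these sets. The algebra is $M_n(\kk)$ on {\rm(a)} and {\rm(c)}, and it is local on {\rm(d)}.
\end{enumerate}
\end{theorem}

For $3\nmid n$, part (1) goes back to Walton \cite{Wa}; see also \cite{DLB}. The simple modules over the stratum (b) are classified in \cite{DL} and \cite[Theorem 1.5]{WWY}. We do not revisit that separate result.

The only earlier proof of Theorem \ref{t1}(1,2) that we know is the one in \cite{WWY}. It deforms $S$, the twisted homogeneous coordinate ring $S/gS$ and the graded quotient ring of the latter compatibly, and it introduces specializations of higher level. The hard point there is that the bracket could vanish. This is excluded by bounding the level and then raising it, with the help of good bases and of the Smith--Tate description of derivations of $S/gS$. The bracket is then identified using Stafford's theorem that $S$ is a maximal order and a computation of the singularities of all the slices $Y_\gamma$.

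Our proof needs none of these steps. For $u,v\in Z$, we write the commutator of their lifts to the free algebra as a sum of terms $p\,r_i\,q$, where the $r_i$ are the relations of $S$. We then send the $i$-th generator to the sum of the corresponding products $qp$. A trace identity (Lemma \ref{lkey}) shows both that this defines a derivation $D_{u,v}$ of $S$ and that
\[
D_{u,v}(w)\,\omega=du\wedge dv\wedge dw\qquad(w\in Z)
\]
for one fixed rational $3$-form $\omega$ on $Y$. The nonvanishing of the bracket and its Jacobian shape are both visible in this formula. The facts about $S$ that we quote for Theorem \ref{t1} are that it is a domain and that its center has the presentation above, with $F|_{g=0}$ a smooth cubic. For Theorem \ref{t2} we need neither the Brown--Gordon isomorphism theorem nor a reduction to $\kk=\mathbb C$.

Section \ref{sback} collects background. Section \ref{sder} constructs the derivations. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{sord} and \ref{srep}. Section \ref{sfurther} credits the ideas behind the construction, and the appendix works out the case $n=2$.

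\section{Background and preliminary results}\label{sback}

\subsection{Poisson orders and symplectic cores}
All derivations are $\kk$-linear. A derivation of an algebra preserves its center.

\begin{definition}[\cite{BGr,WWY}]
Let $A$ be an affine algebra that is module-finite over its center $C$. A \emph{Poisson $C$-order} structure on $A$ is a linear map $\partial\colon C\to\Der A$ such that $\{v,w\}:=\partial_v(w)$ is a Poisson bracket on $C$. It is \emph{equivariant} for a group $G$ acting on $A$ if $\partial_{hv}=h\,\partial_v\,h^{-1}$ for all $h\in G$ and $v\in C$.
\end{definition}

Let $\mathcal P(\mm)$ be the largest Poisson ideal contained in $\mm\in\maxSpec C$. The fibers of the map $\mm\mapsto\mathcal P(\mm)$ are the \emph{symplectic cores}. We call $\mm$ a \emph{symplectic point} if $\mathcal P(\mm)=\mm$.

\subsection{Derivations of central simple algebras}
The next fact is classical; see \cite{Ho,BK}.

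\begin{lemma}\label{lcsa}
Let $Q$ be a finite-dimensional central simple algebra over a field $K\supseteq\kk$. The restriction map $\Der Q\to\Der K$ is surjective, and its kernel consists of the inner derivations.
\end{lemma}

\begin{proof}
The statement on the kernel is the Skolem--Noether theorem for derivations. Let $L/K$ be a finite Galois extension that splits $Q$. A derivation of $K$ extends to $L$, and then entrywise to the matrix algebra $Q\otimes_KL$. The average of its Galois conjugates preserves $Q$ and is the required extension.
\end{proof}

\subsection{Three-dimensional Sklyanin algebras}
The indices $i,j,k$ are read modulo $3$.

\begin{definition}
Let $a,b,c\in\kk$ satisfy $abc\ne0$ and $(3abc)^3\neq(a^3+b^3+c^3)^3$. In the free algebra $T=\kk\langle X_1,X_2,X_3\rangle$ put
\[
r_i:=aX_{i+1}X_{i+2}+bX_{i+2}X_{i+1}+cX_i^2=\sum_{j,k}\kappa_{ijk}X_jX_k .
\]
The \emph{Sklyanin algebra} is $S:=T/(r_1,r_2,r_3)$. We write $\bar p$ for the image in $S$ of $p\in T$, and $x_i:=\bar X_i$.
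\end{definition}

The coefficients are cyclically symmetric, and this gives an identity in $T$:
\begin{equation}\label{cyc}
\kappa_{ijk}=\kappa_{jki},\qquad\text{hence}\qquad \sum_i[X_i,r_i]=0 .
\end{equation}
By \cite{ATV1,ATV2}, $S$ is a Noetherian domain of global dimension $3$, and it has the central element
\[
g=c(c^3-b^3)x_2^3+b(c^3-a^3)x_2x_1x_3+a(b^3-c^3)x_1x_2x_3+c(a^3-c^3)x_1^3 .
\]
Our assumptions give $1<n<\infty$. We quote the description of the center from \cite{AST} and \cite[Theorems 3.7, 4.6, 4.8 and the proof of the last]{ST}.

\begin{proposition}\label{pcenter}
\leavevmode
\begin{enumerate}
\item $Z=\kk[z_1,z_2,z_3,g]/(F)$, where the $z_i$ have degree $n$ and $F$ is homogeneous of degree $3n$. The cubic form $\Phi:=F|_{g=0}$ defines a smooth plane curve.
\item For the generators attached to a good basis, $F=g^n+\Phi$ if $3\nmid n$. If $3\mid n$, then $F=(g^{n/3}+\ell)^3-\mu z_1z_2z_3$, where $\ell$ is a linear form in the $z_i$ and $\mu\in\kk$.
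\end{enumerate}
\end{proposition}

Part (2) is used only in Lemma \ref{lsing} and in the appendix. We abbreviate $F_i:=\partial_{z_i}F$ and $F_g:=\partial_gF$. Each $F_i$ is a nonzero polynomial of smaller degree than $F$, so it is nonzero in $Z$.

\begin{lemma}\label{lnormal}
A rational function on $Y$ that is regular on $Y^\sm$ lies in $Z$.
\end{lemma}

\begin{proof}
Every component of $Y^\sing$ is closed and $\kk^\times$-stable, so it contains the origin. Since $\Phi$ is smooth, it meets the hyperplane $g=0$ nowhere else. Hence $\dim Y^\sing\le1$. The $3$-dimensional hypersurface $Y$ is therefore normal by Serre's criterion, and regular functions extend across $Y^\sing$.
\end{proof}

Let $\zeta$ be a primitive cube root of unity. The group $H_3$ is generated by the automorphisms $X_i\mapsto\zeta^{i-1}X_i$ and $X_i\mapsto X_{i+1}$ of $T$. Each of these two generators $h$ satisfies
\begin{equation}\label{heis}
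h(X_i)=\lambda_iX_{\pi(i)},\qquad h(r_i)=\lambda_i^{-1}r_{\pi(i)}
\end{equation}
for some scalars $\lambda_i$ and some permutation $\pi$. Both fix $g$. This is clear for the first. For the second, use $\overline{r_3X_3}=0$ to write
\[
g=(a^3+b^3-2c^3)(ax_1x_2x_3-cx_2^3)+c(a^3-c^3)(x_1^3+x_2^3+x_3^3),
\]
and note that $ax_1x_2x_3-cx_2^3$ differs from its cyclic shift by $\overline{r_3X_3-X_2r_2}=0$.

\section{Construction of derivations of Sklyanin algebras}\label{sder}

\subsection{A trace identity}
Let $K$ be the fraction field of $Z$. Then $Q:=S\otimes_ZK$ is a finite-dimensional central division algebra over $K$, and derivations of $S$ extend uniquely to $Q$. Let $\tr\colon Q\to K$ be the reduced trace, rescaled so that $\tr(1)=1$.

\begin{notation}
For $e,f\in Q^3$ define $\langle e,f\rangle\in K$ and $e\times f\in Q^3$ by
\[
\langle e,f\rangle:=\sum_i\tr(e_if_i),\qquad (e\times f)_i:=\sum_{j,k}\kappa_{ijk}\,e_jf_k .
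\]
Write $x:=(x_1,x_2,x_3)$, and let derivations act on triples entrywise.
\end{notation}

The pairing is nondegenerate, because $\tr(qq^{-1})=1$ for $q\neq0$. By \eqref{cyc},
\begin{equation}\label{triple}
\langle e,e'\times e''\rangle=\langle e',e''\times e\rangle .
\end{equation}
The relations of $S$ read $x\times x=0$. So for $\xi\in S^3$, the rule $x_i\mapsto\xi_i$ defines a derivation of $S$ if and only if $\xi\times x+x\times\xi=0$.

Now let $u,v\in Z$, and choose lifts $\tilde u,\tilde v\in T$. Their commutator vanishes in $S$, so we can write
\begin{equation}\label{comm}
[\tilde u,\tilde v]=\sum_{i,m}p_{im}\,r_i\,q_{im}\qquad(p_{im},q_{im}\in T).
\end{equation}
Fix such an expression, and define $\xi\in S^3$ by
\[
\xi_i:=\sum_m\bar q_{im}\,\bar p_{im}.
\]

\begin{lemma}\label{lkey}
Let $\delta_1,\delta_2\in\Der Q$ and $e\in Q^3$, and put
\[
f:=\delta_1x\times\delta_2x-\delta_2x\times\delta_1x+e\times x+x\times e .
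\]
Then
\[
\text{\rm(i)}\ \ \langle\xi,f\rangle=2\,(\delta_1u\,\delta_2v-\delta_2u\,\delta_1v),
\qquad\qquad
\text{\rm(ii)}\ \ \sum_i[x_i,f_i]=0 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the exterior algebra over $\kk$ on $\eps_1,\eps_2$, and let $\theta:=\eps_1\eps_2$. In the ordinary tensor product $Q\otimes_\kk\Lambda$, the element $\theta$ is central and is annihilated by $\eps_1$ and $\eps_2$. Define an algebra homomorphism
\[
\varphi\colon T\to Q\otimes_\kk\Lambda,\qquad X_i\mapsto x_i+\eps_1\,\delta_1x_i+\eps_2\,\delta_2x_i+\theta e_i .
\]
By the Leibniz rule,
\[
\varphi(p)\equiv\bar p+\eps_1\,\delta_1\bar p+\eps_2\,\delta_2\bar p\pmod\theta\qquad\text{for all }p\in T.
\]
In particular $\varphi(r_i)$ is a multiple of $\theta$, and expanding it gives $\varphi(r_i)=\theta f_i$. Applying $\varphi$ to $\sum_i[X_i,r_i]=0$ now gives (ii).

Next apply $\varphi$ to \eqref{comm}. The elements $u,v$ and their images under $\delta_1,\delta_2$ are central in $Q$, so the left side becomes
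\[
[\,\eps_1\delta_1u+\eps_2\delta_2u,\ \eps_1\delta_1v+\eps_2\delta_2v\,]
=2\theta\,(\delta_1u\,\delta_2v-\delta_2u\,\delta_1v).
\]
The right side becomes $\theta\sum_{i,m}\bar p_{im}f_i\,\bar q_{im}$. Taking traces of the coefficients of $\theta$ gives (i).
\end{proof}

\subsection{The derivations and their action on the center}
The $K$-vector space $\Der K$ has dimension $3$. We identify $\Omega^m_{K/\kk}$ with the space of alternating $m$-linear forms on it.

\begin{proposition}\label{pder}
\leavevmode
\begin{enumerate}
\item The rule $x_i\mapsto\xi_i$ defines a derivation $D_{u,v}$ of $S$.
\item There is a nonzero $\omega\in\Omega^3_{K/\kk}$ such that
\begin{equation}\label{nambu}
D_{u,v}(w)\,\omega=du\wedge dv\wedge dw
\end{equation}
for all $u,v,w\in Z$ and all choices made in \eqref{comm}.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take $\delta_1=\delta_2=0$ in Lemma \ref{lkey}(i). By \eqref{triple},
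\[
0=\langle\xi,\ e\times x+x\times e\rangle=\langle e,\ x\times\xi+\xi\times x\rangle\qquad\text{for all }e\in Q^3 .
\]
Hence $x\times\xi+\xi\times x=0$.

(2) From now on take $e=0$ in Lemma \ref{lkey}. Define a $K$-trilinear form on $\Der Q$ by
\[
\omega(\delta_0,\delta_1,\delta_2):=\tfrac12\,\langle\delta_0x,\ \delta_1x\times\delta_2x-\delta_2x\times\delta_1x\rangle .
\]
It is skew in the last two arguments and cyclically invariant by \eqref{triple}, so it is alternating. If $\delta_0=[q,-]$ is inner, then Lemma \ref{lkey}(ii) gives
\[
2\,\omega(\delta_0,\delta_1,\delta_2)=\sum_i\tr\big([q,x_i]f_i\big)=\tr\Big(q\sum_i[x_i,f_i]\Big)=0 .
\]
By Lemma \ref{lcsa}, $\omega$ therefore descends to $\Der K$, that is, $\omega\in\Omega^3_{K/\kk}$.

Let $\iota$ denote contraction with $D_{u,v}|_K$. Lemma \ref{lkey}(i) says precisely that
\[
\iota\,\omega=du\wedge dv .
\]
Taking $u,v$ algebraically independent shows that $\omega\neq0$. Finally $dw\wedge\omega=0$, because it is a $4$-form. Thus
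\[
0=\iota(dw\wedge\omega)=D_{u,v}(w)\,\omega-dw\wedge du\wedge dv. \qedhere
\]
\end{proof}

When $u$ and $v$ are homogeneous, we choose the lifts and the expression \eqref{comm} to be homogeneous. Then $D_{u,v}$ is homogeneous of degree $\deg u+\deg v-3$.

\section{The Poisson order structure on Sklyanin algebras}\label{sord}

\subsection{Proof of Theorem \ref{t1}(3)}
In $\Omega^1_{K/\kk}$ we have $F_g\,dg+\sum_iF_i\,dz_i=0$, with $F_3\ne0$. So $dg,dz_1,dz_2$ is a basis, and eliminating $dz_3$ gives
\[
du\wedge dv\wedge dw=J(u,v,w)\,\frac{dg\wedge dz_1\wedge dz_2}{F_3}.
\]
The space $\Omega^3_{K/\kk}$ is one-dimensional. By \eqref{nambu} there is therefore a single $\eta\in K^\times$ with
\begin{equation}\label{eta}
D_{u,v}(w)=\eta\,J(u,v,w)\qquad\text{for all }u,v,w\in Z .
\end{equation}
The left side lies in $Z$. Taking $u,v,w$ among the four generators, we find that $\eta F_1$, $\eta F_2$, $\eta F_3$ and $\eta F_g$ lie in $Z$. So $\eta$ is regular on $Y^\sm$, and $\eta\in Z$ by Lemma \ref{lnormal}. Both $F_3$ and $\eta F_3=D_{g,z_1}(z_2)$ are homogeneous of degree $2n$, so $\eta\in\kk^\times$. Hence $\eta^{-1}D_{u,v}$ is a derivation of $S$ that extends $J(u,v,-)$. \qed

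\subsection{Proof of Theorem \ref{t1}(1,2)}
Put $\{v,w\}:=J(g,v,w)$. This is a skew biderivation of $Z$ with $\{g,-\}=0$ and $\{z_{i+1},z_{i+2}\}=F_i\neq0$. The Jacobi identity has to be checked only on $z_1,z_2,z_3$, where it reads
\[
\sum_i\{z_i,F_i\}=\sum_i\big(F_{i+2}\,\partial_{z_{i+1}}F_i-F_{i+1}\,\partial_{z_{i+2}}F_i\big)=0 .
\]
This holds by the symmetry of second derivatives.

The bracket is $H_3$-invariant. Indeed, let $h$ be one of the generators in \eqref{heis}. Applying $h$ to \eqref{comm} gives an expression for $[h\tilde u,h\tilde v]$, whose associated derivation sends $x_{\pi(i)}$ to $\lambda_i^{-1}h(\xi_i)$. So $hD_{u,v}h^{-1}$ is a valid choice of $D_{hu,hv}$. Since $hg=g$ and $\eta$ is a scalar, \eqref{eta} gives $\{hv,hw\}=h\{v,w\}$.

Set $\partial'_v:=\eta^{-1}D_{g,v}$ for $v$ in a homogeneous basis of $Z$, and extend linearly to a map $\partial'\colon Z\to\Der S$. Then $\partial'_v$ restricts to $\{v,-\}$ on $Z$, and it has degree $m$ for $v\in Z_m$. The average
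\[
\partial_v:=\frac1{27}\sum_{h\in H_3}h^{-1}\,\partial'_{hv}\,h
\]
has the same two properties and is $H_3$-equivariant. The condition on degrees is exactly $\kk^\times$-equivariance. \qed

\section{Consequences for the representation theory of $S$}\label{srep}

Here we quote three more facts.
\begin{itemize}
\item The PI degree of $S$ is $n$, that is, $\dim_KQ=n^2$ \cite[Corollary 3.12]{Wa}.
\item Simple $S$-modules have dimension at most $n$. The algebra $S/\mm_yS$ has a simple module of dimension $n$ if and only if $S/\mm_yS\cong M_n(\kk)$ \cite[Proposition 3.1]{BGd}. Such points $y$ form the \emph{Azumaya locus}.
\item Because $S$ has finite global dimension, its Azumaya locus is contained in $Y^\sm$ \cite[Lemma 3.3]{BGd}.
\end{itemize}

\subsection{Stable ideals and singular points}
The first lemma is standard. The second is also proved in \cite[Section 5.1]{WWY}.

\begin{lemma}\label{lstable}
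Let $\mm$ be a smooth point of an affine commutative domain $R$. Let $\mathcal D\subseteq\Der R$ be a set whose values at $\mm$ span the tangent space. Then $\mm$ contains no nonzero $\mathcal D$-stable ideal.
\end{lemma}

\begin{proof}
In such an ideal, choose a nonzero element $f$ of least $\mm$-adic order $m\geq1$. Its leading form is a nonzero homogeneous polynomial of degree $m$ on the tangent space. In characteristic $0$, this polynomial has a nonzero derivative in the direction of some $\delta\in\mathcal D$. Then $\delta f$ has order $m-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lsing}
We have $Y^\sing=Y\cap\{F_1=F_2=F_3=0\}$. This set is $\{0\}$ if $3\nmid n$. If $3\mid n$, then for some $\alpha\in\kk^\times$ it is the union of the curves
\[
C_i=\{z_{i+1}=z_{i+2}=0,\ \alpha z_i=-g^{n/3}\},\qquad i=1,2,3.
\]
\end{lemma}

\begin{proof}
Let $Y':=Y\cap\{F_1=F_2=F_3=0\}$, so that $Y^\sing\subseteq Y'$. Since $\Phi$ is smooth, $Y'\cap Y_0=\{0\}$. If $3\nmid n$, then $F_i=\partial_{z_i}\Phi$. So on $Y'$ all $z_i$ vanish, and then $g$ vanishes too. The origin is singular because $n>1$.

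Let $3\mid n$. The polynomial $\tau F$ generates the same ideal as $F$ and has the same coefficient of $g^n$, so $\tau F=F$. Thus $\ell=\alpha(z_1+z_2+z_3)$ for some $\alpha$, and $\alpha\mu\neq0$ because $\Phi$ is smooth. Put $t:=g^{n/3}+\ell$. On $Y$ we have
\[
F_i=3\alpha t^2-\mu z_{i+1}z_{i+2},\qquad z_iF_i=t^2(3\alpha z_i-t).
\]
At a point of $Y'$ with $t\ne0$ we would get $3\alpha z_i=t$ for all $i$, hence $\ell=t$ and $g=0$. This contradicts $Y'\cap Y_0=\{0\}$. So $t$ and all the products $z_{i+1}z_{i+2}$ vanish on $Y'$, which gives $Y'\subseteq C_1\cup C_2\cup C_3$. Conversely, $F$ and its four partial derivatives vanish on each $C_i$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}(1)}
Let $I$ be the ideal of $S$ generated by all values on $S$ of the standard polynomial of degree $2n-2$. This polynomial is multilinear, so $I$ is stable under every derivation of $S$. It is not an identity of $n\times n$ matrices, so $I\neq0$. By the Amitsur--Levitzki theorem, $I$ annihilates every module of dimension less than $n$.

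Since $S$ is a domain that is integral over $Z$, we have $I\cap Z\ne0$. By Theorem \ref{t1}(3), this ideal is stable under all the derivations $J(u,v,-)$.

Let $y\in Y^\sm$. The partial derivative of $F$ in one of the four variables is nonzero at $y$. If $u,v,w$ are the other three variables, then $J(u,v,w)(y)\neq0$. So $J(v,w,-)$, $J(w,u,-)$ and $J(u,v,-)$ span $T_yY$. Lemma \ref{lstable} gives $I\cap Z\not\subseteq\mm_y$. Hence $I$ annihilates no simple module of $S/\mm_yS$, and every such module has dimension $n$. Thus $y$ lies in the Azumaya locus. The reverse inclusion was quoted above. \qed

\subsection{Proof of Theorem \ref{t2}(2,3,4)}
(2) The ideal $(g-\gamma)$ is Poisson because $g$ is Poisson central. It is prime because the top-degree part of $F(z_1,z_2,z_3,\gamma)$ is the irreducible form $\Phi$. The equations $F_1=F_2=F_3=0$ cut out both the singular points of $Y_\gamma$ and the points of $Y_\gamma$ at which all brackets vanish. The latter are the symplectic points. So the assertions about $(Y_\gamma)^\sing$ follow from Lemma \ref{lsing}.

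At any other point $y\in Y_\gamma$ some $F_i$ is nonzero. Then $\{z_{i+1},-\}$ and $\{z_{i+2},-\}$ span $T_yY_\gamma$. Lemma \ref{lstable}, applied to $Z/(g-\gamma)$, gives $\mathcal P(\mm_y)=(g-\gamma)$. So these points form one symplectic core.

(3) An element $\beta\in\kk^\times$ multiplies the $z_i$ by $\beta^n$ and $g$ by $\beta^3$. So $\kk^\times$ permutes the cores $Y_\gamma\setminus Y^\sing$ with $\gamma\neq0$ transitively, and it acts transitively on each $C_i\setminus\{0\}$. The element $\tau$ preserves each $Y_\gamma$ and permutes the $C_i$ cyclically. The cores $Y_0\setminus\{0\}$ and $\{0\}$ are $\Sigma$-stable. This gives the list. The set (a) is open in $Y^\sm$, the set (b) consists of three disjoint copies of $\kk^\times$, and (c) is the smooth part of $Y_0$.

(4) The sets (a) and (c) lie in $Y^\sm$, where part (1) gives $S/\mm_yS\cong M_n(\kk)$. The set (b) is a single orbit of $\Sigma$, which acts on $S$ by automorphisms. At the origin the quotient is finite-dimensional and connected graded, hence local. \qed

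\section{Further remarks and sources of the ideas}\label{sfurther}

The elliptic curve plays no role in Section \ref{sder}. Proposition \ref{pder} holds, with the same proof, for any domain whose relations come from a cyclically symmetric tensor $(\kappa_{ijk})$ and which is module-finite over a center of dimension $3$.

The construction was suggested by known homological ideas, although the proofs above do not rely on them. The identity \eqref{cyc} is the basic property of cyclic derivatives of a potential \cite{Ko}. Sklyanin algebras are treated as Calabi--Yau algebras with potential in \cite{Gi}. A pair of commuting elements defines a class in $HH_2(S)$, and Van den Bergh duality \cite{VdB} identifies $HH_2(S)$ with $HH^1(S)$. The derivation $D_{u,v}$ is modelled on the image of this class; see \cite{TV} for the general relation between cyclic homology and Calabi--Yau structures. The form $\omega$ is an analogue of the forms on moduli spaces of sheaves that are defined by traces of Yoneda products, as in \cite{KM}.

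The use of extended derivations to control the Azumaya locus is due to De Concini, Kac and Procesi \cite{DKP} and to Brown and Gordon \cite{BGr}. Our ideal $I$ plays the role of the modified discriminant ideals, whose stability under derivations was shown by Brown and Yakimov \cite{BY}. Showing that $\eta$ is a scalar by normality and a degree count follows \cite[Section 5]{WWY}. The difference is that all four partial derivatives of $F$ are available here, so this step needs no study of the slices $Y_\gamma$ with $\gamma\neq0$.

\section{Appendix: An example in PI degree 2}

Let $a=b=1$, so that $n=2$, $z_i=x_i^2$ and $F=g^2+\Phi$. In $T$ we have
\[
(1-c^3)\,[X_1^2,X_2]=[X_1,r_3]+c\,[X_3,r_2]+c^2\,[X_2,r_1].
\]
Substituting this into $[X_1^2,X_2^2]=X_2[X_1^2,X_2]+[X_1^2,X_2]X_2$ gives an expression \eqref{comm}, and with it the derivation
\[
D_{z_1,z_2}\colon\ (x_1,x_2,x_3)\longmapsto\frac{2}{1-c^3}\,\big(0,\ c\,[x_2,x_3],\ [x_2,x_1]\big).
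\]
It kills $z_1$ and $z_2$. The relations give $x_3[x_2,x_1]+[x_2,x_1]x_3=2g/(c^3-1)$, so it sends $z_3$ to $-4g/(1-c^3)^2$. Since $J(z_1,z_2,z_3)=-F_g=-2g$, this agrees with \eqref{eta} for $\eta=2/(1-c^3)^2$.

\begin{thebibliography}{99}

\bibitem{AST} M. Artin, W. Schelter and J. Tate, \emph{The centers of 3-dimensional Sklyanin algebras}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 1--10.

\bibitem{ATV1} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem{ATV2} M. Artin, J. Tate and M. Van den Bergh, \emph{Modules over regular algebras of dimension 3}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem{BK} M. Barr and M.-A. Knus, \emph{Extensions of derivations}, Proc. Amer. Math. Soc. \textbf{28} (1971), 313--314.

\bibitem{BGd} K. A. Brown and K. R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997), 240--265.

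\bibitem{BGr} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. \textbf{559} (2003), 193--216.

\bibitem{BY} K. A. Brown and M. T. Yakimov, \emph{Poisson trace orders}, arXiv:2211.11660.

\bibitem{DKP} C. De Concini, V. G. Kac and C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. \textbf{5} (1992), 151--189.

\bibitem{DL} K. De Laet, \emph{The irreducible representations of 3-dimensional Sklyanin algebras}, arXiv:1707.03813.

\bibitem{DLB} K. De Laet and L. Le Bruyn, \emph{The geometry of representations of 3-dimensional Sklyanin algebras}, arXiv:1405.1158.

\bibitem{Gi} V. Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem{Ho} G. Hochschild, \emph{Restricted Lie algebras and simple associative algebras of characteristic $p$}, Trans. Amer. Math. Soc. \textbf{80} (1955), 135--147.

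\bibitem{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{KM} A. Kuznetsov and D. Markushevich, \emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. \textbf{59} (2009), 843--860.

\bibitem{ST} S. P. Smith and J. Tate, \emph{The center of the 3-dimensional and 4-dimensional Sklyanin algebras}, K-Theory \textbf{8} (1994), 19--63.

\bibitem{TV} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Calabi--Yau deformations and negative cyclic homology}, arXiv:1201.1520.

\bibitem{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348.

\bibitem{Wa} C. Walton, \emph{Representation theory of three-dimensional Sklyanin algebras}, Nuclear Phys. B \textbf{860} (2012), 167--185.

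\bibitem{WWY} C. Walton, X. Wang and M. Yakimov, \emph{Poisson geometry of PI 3-dimensional Sklyanin algebras}, Proc. London Math. Soc. \textbf{118} (2019), 1471--1500; arXiv:1704.04975.

\end{thebibliography}

\end{document}
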